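\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}\newcommand{\cR}{\mathcal R}
\newcommand{\mS}{\mathsf S}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\epsilon}
\newcommand{\Stab}{\mathrm{Stab}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\textbf{Limit shapes of unlabelled Gibbs partitions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which limit shapes can occur for random composite structures considered up to symmetry, when the inner structures form an expansive class and the weighted outer structures are arbitrary. If the number of inner structures grows exponentially, only the Gamma shape of the labelled theory is possible. If it grows polynomially, as for integer partitions, symmetries become visible on the macroscopic scale. We show that every limit shape is then a mixture of Bose--Einstein shapes with a common temperature, and that every such mixture of area one occurs. The proof rests on an inequality for random colourings that holds uniformly over all finite permutation groups.
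\end{abstract}

\section{Introduction}

The rescaled Young diagram of a uniformly chosen partition of a large integer is close to a deterministic curve. The reason is familiar from statistical mechanics: the parts form an ideal Bose gas, in which level $j$ is occupied about $1/(e^{\eps j}-1)$ times on average. Vershik~\cite{V} developed this into a general theory of limit shapes. Prescribing the number of parts introduces a fugacity~\cite{VY}. For labelled components with regularly growing weights, the \emph{expansive case}, Erlihson and Granovsky~\cite{EG} obtained the Gamma shapes of Maxwell--Boltzmann statistics. Further families are treated in~\cite{Y,FS,FX}. All these works concern product measures and their conditioned versions.

Gibbs partitions~\cite{P} place an additional weighted structure on the collection of components. Stufler~\cite{S} introduced their unlabelled version, in which composite structures are sampled up to symmetry, and described a regime with a giant component. He observed that the interplay of inner and outer symmetries stands in the way of general results, and asked whether regimes such as the expansive case have an unlabelled counterpart. Expansive multisets are well understood, see for example~\cite{GS}. The phase diagram in~\cite{S2} concerns labelled structures and leaves the expansive case aside. We know of no earlier result on limit shapes for a general outer species.

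The present work classifies these limit shapes without any assumption on the outer species. If the inner class is expansive with index $\alpha$, then the density of components of rescaled size $r$ must be
\begin{equation}\label{eq:bose}
r^{\alpha-1}\int_{[0,1]}\frac{\mu(dz)}{e^{\theta r}-z}
\end{equation}
for a constant $\theta>0$ and a finite measure $\mu$. For exponentially growing inner classes $\mu$ is concentrated at $0$. For polynomially growing ones every such density of area one occurs. Thus arbitrary symmetry groups create no limit shapes beyond those approximated by direct products of symmetric groups.

This rigidity does not follow from P\'olya's cycle index formula. That formula suggests a density $r^{\alpha-1}\sum_{\ell\ge1}m_\ell e^{-\ell\theta r}$, whose $\ell$th term comes from the $\ell$-cycles of a random automorphism, and it tells us only that $m_\ell\ge0$. Our theorem says that $(m_\ell)$ is a Hausdorff moment sequence. For instance, the density $r^{\alpha-1}(e^{-r}+e^{-2r})$, which fixed points and transpositions alone would produce, never arises.

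We work with the joint law of a structure and an automorphism that underlies P\'olya--Boltzmann samplers~\cite{BFKV} and Jerrum's Burnside process~\cite{J}. After revealing half of the inner objects, the problem becomes a linear inequality for the colour of one point. We prove it by induction along systems of blocks, a classical scheme in the theory of permutation groups. Large blocks are rarely moved, and small blocks are rarely moved unless they are permuted by an alternating group. In that case the group is close to a wreath product, and the blocks form a Bose gas. The induction uses Mar\'oti's bound~\cite{M} on the order of primitive groups.

\subsection*{Plan of the paper}
Section~\ref{sec:prel} describes the model in terms of permutation groups. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
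The letters $c,C$ denote positive constants whose values may change. We write $o_P$ and $O_P$ for order symbols in probability. Measures on $(0,\infty)$ carry the vague topology. We freely use the uniform convergence theorem, Potter's bounds and Karamata's theorems for regularly varying functions~\cite{BGT}.

\subsection{Composite structures}
We use the language of species~\cite{BLL}. Let $\cF^\omega$ be a species with non-negative weights that has a structure of positive size and weight. Let $\cG$ be an unweighted species with $\cG[\emptyset]=\emptyset$. We call the unlabelled $\cG$-objects \emph{colours} and write $|a|$ for the size of a colour $a$.

An unlabelled $\cF\circ\cG$-object consists of two pieces of data. The first is an unlabelled $\cF$-object, represented by a structure $F$ on a set $\Omega$ with automorphism group $\Gamma$. The second is a $\Gamma$-orbit of colourings $w$ of $\Omega$. The object has components $w(v)$, $v\in\Omega$, size $\sum_v|w(v)|$ and weight $\omega(F)$. Every finite permutation group occurs as $\Gamma$ for some species.

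Let $u_n$ be the total weight of the objects of size $n$. If $u_n>0$, the \emph{unlabelled Gibbs partition} $\mS_n$ is drawn from these objects with probability proportional to its weight. Limits in $n$ are taken along all $n$ with $u_n>0$. If $\sum_nu_ny^n<\infty$, the \emph{Boltzmann} object $\mS(y)$ equals $\mS_n$ with probability proportional to $u_ny^n$.

\subsection{P\'olya--Boltzmann distributions}
Let $\Gamma$ be a permutation group on a finite set $\Omega$, and let the colours carry positive summable weights $x_a$. Put $x^w=\prod_vx_{w(v)}$ and $p_\ell=\sum_ax_a^\ell$. Under $\P_\Gamma$ we draw a pair $(\sigma,w)$, where $\sigma\in\Gamma$ fixes the colouring $w$, with probability proportional to $x^w$. The \emph{content} of $w$ is its multiset of colours, and $o(\lambda)$ is the number of orbits with content $\lambda$.

\begin{lemma}\label{le:basic}
\begin{enumerate}
\item The orbit of $w$ has probability proportional to $x^w$. Given $w$, the permutation $\sigma$ is uniform on $\Stab(w)$. Given $\sigma$, its cycles are coloured independently, and an $\ell$-cycle receives colour $a$ with probability $x_a^\ell/p_\ell$.
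\item If $\Gamma'\le\Gamma$ has index $I$, then $\P_{\Gamma'}=\P_\Gamma(\,\cdot\mid\sigma\in\Gamma')$. The two laws of $w$ differ pointwise by a factor of at most $I$.
\item Let $T$ be a $\Gamma$-invariant set, or let $T=w^{-1}(\cC)$ for a set $\cC$ of colours. Given $T$ and the colours outside $T$, the restriction $w|_T$ follows $\P_{\Gamma'}$ for some group $\Gamma'$ on $T$. In the second case the set of colours is $\cC$.
\item If $\lambda'$ arises from $\lambda$ by replacing some elements with distinct colours not occurring in $\lambda$, then $o(\lambda')\ge o(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The law of $w$ is proportional to $x^w|\Stab(w)|$, and $\sigma$ fixes $w$ precisely when $w$ is constant on its cycles. This gives 1. Passing to a subgroup of index $I$ divides each $|\Stab(w)|$ by at most $I$, which gives 2. In 3, take the group induced on $T$ by the stabiliser of the revealed partial colouring. In 4, changing the new colours back is an equivariant surjection.
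\end{proof}

In particular, given its outer structure, $\mS(y)$ is the orbit of $w$ under $\P_\Gamma$ with $x_a=y^{|a|}$.

\begin{lemma}\label{le:distinct}
Suppose that all weights are at most $1$ and that at least $k$ of them are at least $\eta$. The number $J$ of distinct colours in $w$ satisfies
\[
\P_\Gamma(J=j)\le\frac{j(j+1)}{\eta(k-j)}\,\P_\Gamma(J=j+1),\qquad 1\le j<\min(|\Omega|,k).
\]
\end{lemma}
\begin{proof}
In a content with $j$ colours, replace one copy of a repeated colour by an unused colour of weight at least $\eta$. There are at least $k-j$ ways to do so. By Lemma~\ref{le:basic}(4), each result is at least $\eta$ times as likely as the original. Each result arises at most $j(j+1)$ times.
\end{proof}

\subsection{Expansive species and limit shapes}
We call $\cG$ \emph{expansive} with index $\alpha>0$ and radius $\rho\in(0,1]$ if
\[
N(x)=\sum_{a:\,|a|\le x}\rho^{|a|}
\]
varies regularly with index $\alpha$. This holds if there are asymptotically $Cj^{\alpha-1}\rho^{-j}$ colours of size $j$. One colour of each size gives $\alpha=\rho=1$.

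For a composite structure $S$ and $b>0$ put
\[
\nu_b(S)=\frac b{|S|}\sum_{\text{components }a}\delta_{|a|/b}.
\]
The function $s\mapsto\nu_b(S)([s,\infty))$ is the Young diagram of $S$, rescaled to area one. A deterministic measure $\nu\ne0$ is a \emph{limit shape} of $(\mS_n)$ if $\nu_{b_n}(\mS_n)\to\nu$ in probability for some sequence with $b_n\to\infty$ and $b_n/n\to0$. Its \emph{area} $\int r\,\nu(dr)$ is at most one.

\section{Limit shapes of unlabelled Gibbs partitions}\label{sec:main}

\begin{theorem}\label{te:main}
Let $\cG$ be expansive with index $\alpha$ and radius $\rho$.
\begin{enumerate}
\item For every weighted species $\cF^\omega$, any limit shape of $(\mS_n)$ has a density of the form~\eqref{eq:bose}.
\item If $\rho<1$, then the measure $\mu$ in~\eqref{eq:bose} is concentrated at $0$.
\item If $\rho=1$, then every measure of area one with a density~\eqref{eq:bose} is the limit shape for some $\cF^\omega$.
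\end{enumerate}
\end{theorem}

For $\alpha=1$ and $\mu$ concentrated at $1$ we recover the shape of uniform integer partitions. The Gamma shape of~\cite{EG} corresponds to $z=0$.

Theorem~\ref{te:main} concerns convergence along the full sequence, and we make no claim about sparse subsequences of sizes. In the Boltzmann model no convergence has to be assumed.

\begin{theorem}\label{te:boltz}
Let $\cG$ be expansive with radius $1$. Let $\mS=\mS(e^{-\eps})$, where the outer species may depend on $\eps$. Suppose that the number of components tends to infinity in probability as $\eps\to0$.
\begin{enumerate}
\item Every subsequential limit in distribution of $\nu_{1/\eps}(\mS)$ almost surely has a density~\eqref{eq:bose} with $\theta=1$ and a random, possibly zero, measure $\mu$.
\item For each $\eta>0$ there is an $R>1$ such that, for small $\eps$, the following holds with probability at least $1-\eta$. If $h\ge R$ and the components with size in $[h,2h]$ have total size at least $\eta|\mS|$, then $1/R\le\eps h\le R$.
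\end{enumerate}
\end{theorem}

Both theorems rest on an inequality for permutation groups. Let $\cA$ be a set of colours whose counting function varies regularly with index $\alpha>0$. Given $A\ge8$, a size $b$ that occurs in $\cA$, and $0<\eps\le1/b$, put
\[
\cC=\{a\in\cA:b\le|a|\le A/\eps\},\qquad \cD=\{a\in\cA:2b\le|a|\le Ab\},
\]
\[
\beta=\eps b,\qquad H(a)=\eps(|a|-b),\qquad x_a=e^{-H(a)}.
\]
A \emph{test function} is a map $f:\cC\to\mathbb R$ with
\begin{equation}\label{eq:test}
-H\le f\le\beta\one_\cD\qquad\text{and}\qquad\sum_{a\in\cC}\frac{f(a)x_a}{1-zx_a}\le0\quad\text{for all }0\le z<1.
\end{equation}

\begin{theorem}\label{te:core}
For all $\cA$, $A$ and $\delta>0$ there is a $b_0$ with the following property. For all $b\ge b_0$, all $\eps\le1/b$, all test functions $f$, all finite permutation groups $\Gamma$ and all points $v$, the random colouring with colours from $\cC$ satisfies
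\begin{equation}\label{eq:core}
\E_\Gamma[f(w(v))]\le\delta\,\E_\Gamma[\eps|w(v)|].
\end{equation}
\end{theorem}

In other words, a linear inequality valid for all Bose--Einstein profiles holds approximately for every group, with an error that does not depend on the group or its degree.

\section{Proofs}\label{sec:proofs}

In Subsections~\ref{sub:content}--\ref{sub:induction} we use the setting of Theorem~\ref{te:core}. Constants depend only on $\cA$ and $A$ unless indicated, and $b$ is large. We write $f(w)=\sum_vf(w(v))$, and likewise for other functions of colours.

\subsection{Contents of random colourings}\label{sub:content}

Put $k=|\cC|$, $\cU=\{a\in\cC:|a|>A/(2\eps)\}$ and $\cD'=\{a\in\cC:|a|<2b\}$. The following hold uniformly in $\eps\le1/b$.
\begin{itemize}
\item[(W1)] The weights lie in $[e^{-A},1]$, and one of them equals $1$. We have $H\ge\beta$ on $\cD$ and $H\ge1$ on $\cU$. In particular $|f|\le H$.
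\item[(W2)] We have $|\cU|\ge ck$, $|\cC\setminus\cU|\ge ck$, $|\cD'|\ge c|\cD|$ and $1/\beta\le k^{2/\alpha}$. Both $k$ and $|\cD'|$ tend to infinity with $b$.
\item[(W3)] For each $\eta>0$ there is an $L$ such that $p_L\le\eta k$ for all large $b$.
\end{itemize}
Here (W2) follows from regular variation. For (W3), note that at most $C((\beta+s)^\alpha-\beta^\alpha+o(1))k$ colours have $H\le s$, and that the others contribute at most $ke^{-Ls}$.

\begin{lemma}\label{le:energy}
Every group $\Gamma$ of degree $t$ satisfies $\E_\Gamma H(w)\ge c\min(t,\sqrt k)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:distinct}, $J\ge c\min(t,\sqrt k)$ with probability at least $1/2$. Given $w$, the mean number of fixed points of $\sigma$ is the number of orbits of $\Stab(w)$, which is at least $J$. Given $\sigma$, each fixed point receives a colour from $\cU$ with probability at least $c$.
\end{proof}

Let $\gamma=\max(1,16/\alpha)$. A content with $t$ elements is \emph{poor} if $t>k^\gamma$ and fewer than $\sqrt t$ of its elements lie in $\cD$. Otherwise it is \emph{rich}.

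\begin{lemma}\label{le:anti}
For each $r\ge1$ there is a $C_r$ such that the following holds for large $b$. For every group of degree $t$, each rich content has probability at most $\min(1/2,C_rt^{-r})$.
\end{lemma}
\begin{proof}
Let $\lambda$ be rich. Suppose first that $t\le k^\gamma$ and that fewer than $|\cU|/2$ elements of $\lambda$ lie in $\cU$. Then at least $ck$ colours are unused. Fix $d=\min(t,\lceil r\gamma\rceil)$ elements of $\lambda$ and replace them by any $d$ distinct unused colours. By Lemma~\ref{le:basic}(4), each resulting content is at least $e^{-Ad}$ times as likely as $\lambda$. Hence $\P(\lambda)\le C_rk^{-d}$, which implies the claim.

In the remaining cases put $(\cX,\cX',s)=(\cD,\cD',\beta)$ if $t>k^\gamma$, and $(\cX,\cX',s)=(\cU,\cC\setminus\cU,1)$ otherwise. Then $H\ge s$ on $\cX$, we have $|\cX'|\ge c|\cX|$, and every colour in $\cX'$ is heavier than every colour in $\cX$. Moreover $k\le Ct$, so $t$ is large. The number $q$ of elements of $\lambda$ in $\cX$ satisfies $qs^2\ge ct^c$. For $t>k^\gamma$ this holds because $q\ge\sqrt t$ and $1/\beta\le t^{1/8}$. Otherwise it holds because $q\ge ck$.

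Condition on $\sigma$, and put $L=\lceil(r+3)s^{-1}\log t\rceil$ and $q'=q/L^2$. Then $q'\ge t^c$. The probability that a cycle longer than $L$ is coloured from $\cX$ is at most $tke^{-sL}\le t^{-r}$. Outside this event, the content $\lambda$ requires that for some $\ell\le L$ at least $q'$ cycles of length $\ell$ are coloured from $\cX$. If for every $\ell\le L$ the mean number of such cycles is at most $q'/10$, then Chernoff's inequality bounds this probability by $L2^{-q'}$.

Otherwise fix an $\ell$ for which the mean exceeds $q'/10$, and condition on the colours of all cycles of other lengths. Split $\cX'$ into $j+1$ classes of almost equal size. The numbers of $\ell$-cycles coloured from these classes are coordinates of a multinomial vector, each has mean at least $c_jq'$, and all are prescribed by $\lambda$. Among the $j+1$ classes and the class of all other colours, one has probability at least $1/(j+2)$. Choose $j$ classes of $\cX'$ different from it, with probabilities $\pi_1,\ldots,\pi_j$. The characteristic function $\phi$ of one trial for these $j$ counts satisfies
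\[
|\phi(\vartheta)|^2\le1-\frac2{j+2}\sum_i\pi_i(1-\cos\vartheta_i).
\]
Fourier inversion bounds every point probability by $C_j(q')^{-j/2}$. Take $j$ large in terms of $r$.
\end{proof}

\subsection{Alternating actions on blocks}

The first step of the next proof is an elementary relative of Babai's unaffected stabiliser theorem~\cite{B}.

\begin{lemma}\label{le:group}
Let $\Gamma$ preserve a partition into $m$ blocks of size $t$ and induce at least $A_m$ on the blocks. Put $j=\max(t+1,5)$ and suppose that $m\ge3j+3$. Then the blocks may be identified with $\{1,\ldots,t\}$ in such a way that, for some $P\le S_t$ and $W=P\wr S_m$,
\[
[\Gamma:\Gamma\cap W]\,[W:\Gamma\cap W]\le\exp(Ct^3).
\]
\end{lemma}
\begin{proof}
An element is \emph{supported} on a set of blocks if it fixes all points outside them. Let $X$ be a set of $j$ blocks, and let $\Gamma_X$ be the preimage of the alternating group on $X$. The elements of $\Gamma_X$ supported on $X$ form a normal subgroup, and the quotient embeds in a power of $S_t$. It therefore has no composition factor $A_j$. Since $A_j$ is simple, the elements supported on $X$ induce all even permutations of $X$.

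We claim the following. Let $g\in\Gamma$ map the block $B$ to $B'$, and let $S$ be a set of $j-1$ blocks, other than $B$ and $B'$, on which $g$ is the identity. Then $g|_B$ is induced by an element supported on $S\cup\{B,B'\}$. Indeed, take $h$ supported on $S\cup\{B\}$ that moves $B$ into $S$. Then $h'=ghg^{-1}$ is supported on $S\cup\{B'\}$, and $h'g=h$ on $B$. So $h'^{-1}h$ has the required properties.

Call a bijection between two blocks \emph{local} if it is induced by an element supported on at most $j+1$ blocks. Any two blocks are joined by a local bijection. By the claim and $m\ge3j+3$, compositions of local bijections are local. We may thus identify the blocks with $\{1,\ldots,t\}$ so that the local bijections between any two blocks form one and the same group $P\le S_t$.

Conjugation by $\Gamma$ preserves locality. Hence the coordinates $g_1,\ldots,g_m\in S_t$ of any $g\in\Gamma$ satisfy $g_iPg_{i'}^{-1}=P$ for all $i,i'$. So $g\mapsto g_1P$ is a homomorphism to $N_{S_t}(P)/P$ with kernel $\Gamma\cap W$. This gives $[\Gamma:\Gamma\cap W]\le t!$. It also shows that every element of $\Gamma$ that is the identity on some block lies in $W$. In particular, $\Gamma\cap W$ induces at least $A_m$ on the blocks.

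Fix a set $S$ of $j-1$ blocks. By two applications of the claim, every element of $P$ is induced on every block $B\notin S$ by an element supported on $S\cup\{B\}$. These elements generate a subgroup of $\Gamma\cap W$ of order at least $|P|^{m-j+1}$, which permutes only the blocks in $S$. Therefore $[W:\Gamma\cap W]\le2(j-1)!\,|P|^{j-1}$.
\end{proof}

\subsection{Wreath products}

Fix $b$, $\eps$ and $f$. Let $\kappa_\Gamma$ be the least $\delta\ge0$ for which~\eqref{eq:core} holds at all points of $\Gamma$. Let $\kappa(K)$ be its maximum over all groups of degree at most $K$. Note that $\kappa(K)\le1$, since $f(a)\le\beta\le\eps|a|$.

\begin{lemma}\label{le:wreath}
Let $P\le S_t$ and $W=P\wr S_m$, and put
\[
V=\E_W\sum_v\eps|w(v)|=\beta mt+\E_WH(w).
\]
\begin{enumerate}
\item We have $V\ge cm^{c_0}$ with $c_0=\min(1/2,\alpha/4)$.
\item We have $\E_Wf(w)\le(\kappa(t)+Ct^{-c})V$.
\item Given $t_0$ and $\eta>0$, we have $\E_Wf(w)\le\eta V$ whenever $t\le t_0$ and both $m$ and $b$ are large in terms of $t_0$ and $\eta$.
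\item If $G:\cC\to\mathbb R$ satisfies $|G|\le2H$, and $0<s\le1/(16At)$, then
\[
\log\E_W\exp\big(s(G(w)-\E_WG(w))\big)\le Cs^2t^2V.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{type} $\xi$ is a $P$-orbit of colourings of one block. It has weight $x_\xi=e^{-H(\xi)}$, and one type has weight $1$. Put $Z=\sum_\xi x_\xi$, so that $Z\ge p_1\ge ck$. An orbit of $W$ is a multiset of $m$ types, with multiplicities $M_\xi$.

Let $h_i$ be the complete homogeneous symmetric polynomial of degree $i$ in the $x_\xi$. Then $\P_W(M_\xi\ge\ell)=x_\xi^\ell h_{m-\ell}/h_m$. The sequence $(h_i)$ is strictly increasing and log-concave, being a convolution of geometric sequences. The sequence $(i!h_i)$ is log-convex, being the moment sequence of $\sum_\xi x_\xi E_\xi$ for independent standard exponential variables $E_\xi$. So $h_{i-1}/h_i$ is non-decreasing and $h_{i-1}/(ih_i)$ is non-increasing. With $z=h_{m-1}/h_m<1$ we obtain $\P_W(M_\xi\ge1)=zx_\xi$ and
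\begin{align}
\P_W(M_\xi\ge\ell+1)&\le zx_\xi\,\P_W(M_\xi\ge\ell),\label{eq:tail}\\
(1-\ell^2/m)(zx_\xi)^\ell&\le\P_W(M_\xi\ge\ell)\le(zx_\xi)^\ell.\label{eq:geom}
\end{align}
In particular,
\begin{equation}\label{eq:V}
V\ge\sum_\xi H(\xi)\,\E_WM_\xi\ge z\sum_\xi x_\xi H(\xi)=zZ\,\E_PH(w).
\end{equation}

\emph{Part 1.} Summing~\eqref{eq:tail} over $\ell\ge1$ and $\xi$ gives $m\le zZ+zm$, so $zZ\ge\min(m,Z)/2$. By~\eqref{eq:V} and Lemma~\ref{le:energy}, $V\ge c\min(m,k)$. If $k<m^{\alpha/4}$, then (W2) gives instead $V\ge\beta m\ge\sqrt m$.

\emph{Part 2.} Write $M_\xi=\one_{\{M_\xi\ge1\}}+(M_\xi-1)_+$. The first terms contribute
\[
zZ\,\E_Pf(w)\le\kappa(t)\sum_\xi zx_\xi(\beta t+H(\xi))\le\kappa(t)V.
\]
The second terms contribute at most $Q=\sum_\xi H(\xi)\,\E_W(M_\xi-1)_+$, which we bound in two ways. By~\eqref{eq:tail} and $He^{-H}\le1$, we have $Q\le m\le V/(\beta t)$. By~\eqref{eq:geom} and $H/(e^H-1)\le1$, we have $Q\le zZ$, which is at most $CV/\min(t,\sqrt k)$ by~\eqref{eq:V} and Lemma~\ref{le:energy}. Use the first bound if $t\ge\beta^{-2}$. Otherwise $t\le k^{4/\alpha}$, and we use the second.

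\emph{Part 3.} Here constants may depend on $t_0$. By~\eqref{eq:V}, $V\ge czk^t$. Put $\psi(x)=x/(1-x)$. For any $L$, we obtain from~\eqref{eq:geom} and $|f|\le H$ that
\[
\Big|\E_Wf(w)-\sum_\xi f(\xi)\psi(zx_\xi)\Big|\le\frac{L^3}m\sum_\xi zx_\xi H(\xi)+z\sum_\xi x_\xi^L\le\Big(\frac{L^3}m+C\frac{p_L}k\Big)V.
\]
By (W3), this is at most $\eta V/2$ for suitable $L$ and large $m$ and $b$. Next,
\[
\sum_\xi f(\xi)\psi(zx_\xi)=\frac1{|P|}\sum_{w\in\cC^t}|\Stab_P(w)|\,f(w)\psi(zx^w).
\]
Without the factors $|\Stab_P(w)|$, the last sum is non-positive. To see this, expand $f(w)=\sum_vf(w(v))$, fix the colours away from $v$, and apply~\eqref{eq:test}. The factor $|\Stab_P(w)|$ differs from $1$ only for the at most $t^2k^{t-1}$ non-injective colourings, and always $|f(w)|\psi(zx^w)\le z$. So the displayed expression is at most $zt^2k^{t-1}\le CV/k$.

\emph{Part 4.} The $M_\xi$ are independent geometric variables conditioned on their sum. Independent log-concave variables conditioned on their sum are negatively associated~\cite{JP}. Hence the mean of a product of non-negative functions of the individual $M_\xi$, all increasing or all decreasing, is at most the product of the means.

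Put $d_\xi=\min(1,H(\xi))$. Since $H(\xi)\le At$, we have $2s|G(\xi)|\le4Ats\,d_\xi\le d_\xi/4$. Types with $d_\xi=0$ do not contribute. For the others, $\P_W(M_\xi\ge\ell+1)\le e^{-d_\xi}\P_W(M_\xi\ge\ell)$, and summation by parts gives
\[
\E_W\big[M_\xi^2e^{d_\xi M_\xi/4}\big]\le\frac C{d_\xi}\sum_{\ell\ge1}e^{3d_\xi\ell/4}\,\P_W(M_\xi\ge\ell)\le\frac C{d_\xi}\E_WM_\xi.
\]
For the last step, group the terms into runs of length $\lceil1/d_\xi\rceil$. Consequently
\[
\log\E_W\exp\big(2sG(\xi)(M_\xi-\E_WM_\xi)\big)\le Cs^2t^2d_\xi\,\E_WM_\xi.
\]
Separate the types with $G(\xi)>0$ from the others by the Cauchy--Schwarz inequality, and apply negative association to each part. The claim follows from $\sum_\xi d_\xi\E_WM_\xi\le V$.
\end{proof}

\subsection{The induction}\label{sub:induction}

\begin{proof}[Proof of Theorem~\ref{te:core}]
Put $M=16/c_0$. We will choose, in this order, large constants $t_0$, $K_0\ge t_0$ and $b_0$. Let $\Gamma$ have degree $K$.

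Suppose that $K\le K_0$. Then $\P_\Gamma(\sigma\ne\mathrm{id})\le K_0!/p_1$. Given $\sigma=\mathrm{id}$, the mean of $f(w(v))$ is non-positive by~\eqref{eq:test} with $z=0$. So $\kappa(K_0)\le\delta/2$ for large $b$.

Now let $K>K_0$. If $\Gamma$ is intransitive, then $\kappa_\Gamma\le\kappa(K-1)$ by Lemma~\ref{le:basic}(3). So assume that $\Gamma$ is transitive. Choose a system of $m\ge2$ blocks of size $t\ge1$ on which $\Gamma$ induces a primitive group $Q$. Let $B$ be the block containing $v$, and let $\Gamma_B$ be its setwise stabiliser. We call a block rich or poor according to its content.

By Lemma~\ref{le:basic}(2,3), the variable $f(w(v))-\kappa(t)\eps|w(v)|$ has non-positive mean given $\sigma\in\Gamma_B$. It is always at most $\beta\one_\cD(w(v))$. Since $\Gamma_B$ is transitive on $B$, the probability that $B$ is poor and $w(v)\in\cD$ is at most $t^{-1/2}\one_{\{t>k^\gamma\}}$. Hence
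\begin{equation}\label{eq:step}
\kappa_\Gamma\le\kappa(t)+t^{-1/2}\one_{\{t>k^\gamma\}}+\P_\Gamma(\sigma B\ne B,\ B\text{ rich}).
\end{equation}

\emph{Case 1: $m\le t^M$.} If $\sigma$ moves $B$, then $B$ has the same content as another block. Pass to $\Gamma_B$ at the cost of a factor $m$, and condition on the colours outside $B$. Lemma~\ref{le:anti} with $r=2M+1$ bounds the probability in~\eqref{eq:step} by $Cm^2t^{-r}\le C/t$. Here $t\ge K^{1/(M+1)}$.

\emph{Case 2: $m>t^M$ and $Q$ does not contain $A_m$.} Then $|Q|<50\,m^{\sqrt m}$ by Mar\'oti's theorem~\cite{M}. Let $Y$ be the number of rich blocks moved by $\sigma$, and let $\Gamma_0$ be the kernel of the action on blocks. Fix $q\in Q$. The elements of $\Stab(w)$ inducing $q$ form either the empty set or a coset of $\Stab(w)\cap\Gamma_0$. So the $\P_\Gamma$-probability that $\sigma$ induces $q$ and $Y\ge3s$ is at most the $\P_{\Gamma_0}$-probability that $q$ preserves the contents of blocks and moves at least $3s$ rich blocks.

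Split the blocks moved by $q$ into three classes, none of which contains both a block and its image. One of the classes must contain $s$ rich blocks. Fix a class and condition on the colours outside it. This prescribes the content of each block in the class. Under $\P_{\Gamma_0}$, a block has a prescribed rich content with probability at most $1/2$, even given all other blocks, by Lemmas~\ref{le:basic}(3) and~\ref{le:anti}. Thus $\P_\Gamma(Y\ge3s)\le3|Q|2^{-s}$. The probability in~\eqref{eq:step} equals $\E_\Gamma Y/m$ and is therefore at most $Cm^{-1/3}$. Here $m\ge\sqrt K$.

\emph{Case 3: $m>t^M$ and $Q$ contains $A_m$.} Again $m\ge\sqrt K$, so Lemma~\ref{le:group} applies. By Lemma~\ref{le:basic}(2), the law of $w$ under $\Gamma$ is at most $\exp(Ct^3)$ times its law under $W$. Let $0\le\kappa'\le1$ and $G=f-\kappa'H$. Apply Jensen's inequality and Lemma~\ref{le:wreath}(4) with $s=V^{-1/2}/(16At)$. Together with Lemma~\ref{le:wreath}(1), this gives
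\[
\E_\Gamma G(w)-\E_WG(w)\le Ct^4\sqrt V\le Cm^{-c_0/4}V.
\]
Since $\sum_v(f(w(v))-\kappa'\eps|w(v)|)=G(w)-\kappa'\beta K$, the $\P_\Gamma$-mean of this sum is at most
\[
\E_Wf(w)-\kappa'V+Cm^{-c_0/4}V.
\]
By transitivity, $\kappa_\Gamma\le\kappa'$ whenever this expression is non-positive. Lemma~\ref{le:wreath}(2) therefore yields $\kappa_\Gamma\le\kappa(t)+Ct^{-c}+Cm^{-c}$. If $t\le t_0$, then Lemma~\ref{le:wreath}(3) yields instead $\kappa_\Gamma\le\delta/2$, provided that $K_0$ and $b$ are large in terms of $t_0$ and $\delta$.

To combine the cases, put $e(t)=Ct^{-c}\one_{\{t>t_0\}}$ with suitable $C,c$ that do not depend on $t_0$ or $K_0$. Once $k^\gamma>t_0$, we have shown for all $K>K_0$ that
\[
\kappa(K)\le\max\Big\{\kappa(K-1),\ \frac\delta2,\ \max_{t\le K/2}\big(\kappa(t)+e(t)+e(K)\big)\Big\}.
\]
The degree is at least halved whenever an error is incurred. Iteration gives
\[
\kappa(K)\le\frac\delta2+2C\sum_{i\ge0}(2^it_0)^{-c},
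\]
which is at most $\delta$ if $t_0$ was chosen large enough.
\end{proof}

\subsection{The Boltzmann model}

\begin{proof}[Proof of Theorem~\ref{te:boltz}]
Realise $\mS$ by a random group $\Gamma$ and a pair $(\sigma,w)$, and write $n=|\mS|$. List the colours as $a_1,a_2,\ldots$ in order of size. Call $a_i$ \emph{hidden} if $i$ is even and $|a_i|>|a_1|$, and \emph{revealed} otherwise. We will apply Theorem~\ref{te:core} to the set $\cA$ of hidden colours, whose counting function is asymptotic to $N/2$.

\emph{Step 1: concentration given $\sigma$.} Let $\bar n$ be the conditional mean of $n$ given $(\Gamma,\sigma)$. An $\ell$-cycle receives colour $a$ with probability proportional to $e^{-s|a|}$, where $s=\ell\eps$. Under this law, uniformly in $s>0$,
\[
\E[s|a|]\ge c\qquad\text{and}\qquad\E\big[(s|a|)^2\one_{\{|a|>|a_1|\}}\big]\le C.
\]
For $s\le1$ this follows from Karamata's theorem, and for $s\ge1$ from the factor $e^{-s(|a|-|a_1|)}$.

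Hence $\eps\bar n$ is at least $c$ times the number of cycles, and so $\eps\bar n\ge cJ$. By Lemma~\ref{le:distinct} and our assumption, $J\to\infty$ in probability. The total size of the components with colours in any given set of non-minimal colours has conditional variance at most $C\bar n/\eps$, and so does $n$. Therefore $n/\bar n\to1$ and $\eps n\to\infty$ in probability. Moreover, the total size of the hidden components with size in an interval above $|a_1|$ is within $o_P(n)$ of its conditional mean, and likewise for the revealed ones. This holds uniformly over intervals, by monotonicity and Chebyshev's inequality at finitely many quantiles.

Let $m_i$ be the conditional mean number of components equal to $a_i$. It is a non-negative combination of the numbers $e^{-\ell\eps|a_i|}$, $\ell\ge1$. So $m_ie^{\eps|a_i|}$ is non-increasing in $i$. An alternating sum of the $m_i$ over sizes in an interval $I\subset[h,\infty)$ is thus bounded by its first term. Comparison with the colours of size in $[h/2,h)$ shows that this term is at most $C\bar n/(hN(h))$ for large $h$. By partial summation, the numbers of hidden and of revealed components with size in $I$ are therefore both
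\begin{equation}\label{eq:half}
\frac12\sum_{|a_i|\in I}m_i+\Big(o_P(1)+O\Big(\frac1{N(h)}\Big)\Big)\frac nh,
\end{equation}
uniformly in $I$ and large $h$.

\emph{Step 2: revealing half of the colours.} Let $\cR$ be generated by $\Gamma$ and the positions and colours of the revealed components. Let $n_0$ be their total size. The ratios $|a_{2i}|/|a_{2i-1}|$ are bounded and $m_{2i}\le m_{2i-1}$. So $n-n_0$ has conditional mean at most $(1-2c)\bar n$ for some $c>0$. Given $(\Gamma,\sigma)$, the variable $X=\eps(n-n_0-(1-c)n)$ has mean at most $-c\eps\bar n$ and variance at most $C\eps\bar n$. Hence
\begin{equation}\label{eq:ui}
\eps n\le C(\eps n_0+X_+)\qquad\text{and}\qquad\E X_+\le C.
\end{equation}
It follows that $\eps n_0\to\infty$ in probability, and that $\E[n\mid\cR]\le Cn_0$ with probability tending to one.

Let $f$ be a test function for some $b\ge b_0(A,\delta)$, extended by zero outside $\cC$. Condition further on all colours outside $\cC$, and apply Lemma~\ref{le:basic}(3) and Theorem~\ref{te:core}. With probability tending to one, and simultaneously for all such $b$ and $f$, we obtain
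\begin{equation}\label{eq:cond}
\E[f(w)\mid\cR]\le\delta\eps\,\E[n\mid\cR]\le C\delta\eps n_0.
\end{equation}
The constant $C$ depends only on $\cG$.

\emph{Step 3: proof of part 1.} Call a continuous, compactly supported function $\varphi:(0,\infty)\to[-1,1]$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\int_0^\infty\frac{\varphi(r)r^{\alpha-1}}{e^r-z}\,dr<0\qquad\text{for all }z\in[0,1].
\end{equation}
The measures~\eqref{eq:bose} with $\theta=1$ form a closed convex cone. By the Hahn--Banach theorem, every measure outside this cone has a positive integral against some admissible function. (Strictness in~\eqref{eq:adm} is achieved by subtracting a small bump.) By uniform approximation, countably many admissible functions suffice. So it is enough to show that $\int\varphi\,d\nu_{1/\eps}(\mS)\le o_P(1)$ for each admissible $\varphi$.

Choose $\beta_1<1$ so small that $\varphi$ vanishes on $(0,3\beta_1]$ and~\eqref{eq:adm} persists for $z\le e^{2\beta_1}$. Choose $A\ge8$ such that $\varphi$ vanishes beyond $A\beta_1/2$. Let $b$ be the least hidden size above $\beta_1/\eps$, so that $\beta=\eps b\to\beta_1$. By regular variation, $f(a)=\beta\varphi(\eps|a|)$ is a test function for small $\eps$.

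Let $\Phi$ and $\Phi_0$ be the sums of $\varphi(\eps|a|)$ over the hidden and the revealed components, respectively. By~\eqref{eq:half}, $\Phi-\Phi_0=o_P(\eps n)$. Also $|\Phi-\Phi_0|\le C\eps n$, so~\eqref{eq:ui} and dominated convergence give $\E[\,|\Phi-\Phi_0|\mid\cR]=o_P(\eps n_0)$. As $\Phi_0$ is $\cR$-measurable, \eqref{eq:cond} yields
\[
\Phi_0\le(C\delta/\beta_1+o_P(1))\,\eps n_0.
\]
Since $\delta$ is arbitrary, $\Phi+\Phi_0\le o_P(\eps n)$, as required.

\emph{Step 4: proof of part 2.} The monotonicity of $m_ie^{\eps|a_i|}$ and comparison with the sizes in $[h/4,h/2]$ give
\[
\sum_{|a_i|\in[h,2h]}m_i\le Ce^{-\eps h/2}\,\bar n/h.
\]
By~\eqref{eq:half}, this excludes $\eps h>R$ when $R$ is large.

To exclude $\eps h<1/R$, take $A=10$ and $f=\beta\one_\cD-\delta H$ with $0<\delta\le1$. For $0\le z<1$,
\[
\sum_{a\in\cC}\frac{f(a)x_a}{1-zx_a}\le|\cD|-\delta e^{-A}|\cU|.
\]
By Potter's bounds, $f$ is therefore a test function once $b$ is large and $\beta$ is small in terms of $\delta$. For such $b$, \eqref{eq:cond} shows that the number $D_b$ of hidden components with size in $[2b,10b]$ satisfies
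\begin{equation}\label{eq:Db}
\E[D_b\mid\cR]\le C\delta n_0/b.
\end{equation}

Let $b$ range over the grid formed by the least hidden sizes above $2^i$, $i\ge1$. Call a large grid point $b$ \emph{marked} if at least $\eta n_0/(25b)$ revealed components have size in $[2b,10b]$. Being marked is $\cR$-measurable. The windows have bounded overlap, so at most $C/\eta$ points are marked.

Suppose that $R\le h\le1/(R\eps)$ and that the sizes in $[h,2h]$ carry total size at least $\eta n$. Choose a grid point with $2b\le h\le5b$. If $R$ is large, then outside an event of vanishing probability, \eqref{eq:half} shows that $b$ is marked and $D_b\ge\eta n_0/(25b)$. By~\eqref{eq:Db} and Markov's inequality, the probability that this happens for some marked $b$ in this range is at most $C\delta/\eta^2+o(1)$. Choose first $\delta$ and then $R$.
\end{proof}

\subsection{Structures of fixed size}

\begin{proof}[Proof of Theorem~\ref{te:main}, parts 1 and 2]
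Let $\nu$ be a limit shape with scaling $b_n$. Choose $r_0>0$ with $\nu((r_0,2r_0))>0$.

We first show that $\sum u_ny^n$ has radius of convergence $\rho$. For all large $n$, with probability at least $1/2$, the components of $\mS_n$ of size at least $r_0b_n$ have total size at least $2cn$. There are only $o(n)$ of them. Replacing each by a fixed colour of minimal size gives an object of the same weight and of size $n'\le(1-c)n$. To reverse this operation, we choose $o(n)$ positions, in $e^{o(n)}$ ways, and then their colours, in at most $\rho^{-(n-n')}e^{o(n)}$ ways. The latter bound holds because $\sum_ay^{|a|}<\infty$ for all $y<\rho$. Hence
\[
u_n\rho^n\le e^{o(n)}\max_{n'\le(1-c)n}u_{n'}\rho^{n'},
\]
and iteration yields $u_n\rho^n\le e^{o(n)}$. On the other hand $\sum u_n\rho^n=\infty$, because $\sum_a\rho^{|a|}=\infty$ and some outer structure has positive size and weight.

So $\mS=\mS(\rho e^{-\eps})$ is defined for all $\eps>0$, and $|\mS|\to\infty$ in probability as $\eps\to0$. Given its size $n$, it is distributed as $\mS_n$. With $b=b_{|\mS|}$ we therefore have, in probability, $\nu_b(\mS)\to\nu$, $b\to\infty$ and $|\mS|/b\to\infty$. In particular, the number of components tends to infinity.

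Let $\rho=1$. By Theorem~\ref{te:boltz}(2), the variables $\eps b$ are tight in $(0,\infty)$. Along a subsequence they converge in distribution to some $\Theta$. Then $\nu_{1/\eps}(\mS)$ converges in distribution to $\Theta^{-1}$ times the image of $\nu$ under $r\mapsto\Theta r$. By Theorem~\ref{te:boltz}(1), this measure almost surely has a density~\eqref{eq:bose} with $\theta=1$. So $\nu$ has a density~\eqref{eq:bose}.

Let $\rho<1$. Given $(\Gamma,\sigma)$, the components of size at least $h$ on non-trivial cycles have mean total size at most
\[
|\Omega|\sum_{|a|\ge h}|a|\,\rho^{2(|a|-|a_1|)},
\]
where $a_1$ is a colour of minimal size. The sum tends to zero as $h\to\infty$, and $|\Omega|\le|\mS|$. So only the fixed points of $\sigma$ contribute to $\nu$, and their number tends to infinity in probability. Given $\sigma$, their colours are independent and identically distributed. By Karamata's theorem, their sizes multiplied by $\eps$ converge to the Gamma law with shape $\alpha$, with convergence of all moments. By the law of large numbers, $\eps b$ is tight in $(0,\infty)$, and $\nu$ has a density proportional to $r^{\alpha-1}e^{-\theta r}$ for some $\theta>0$.
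\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}, part 3]
Rescaling $b_n$ allows us to assume that $\theta=1$. Choose $z_0=1$ and $z_1,z_2,\ldots\in(0,1]$ with $\sum z_i=\infty$, such that the normalised measures $\sum_{i\le m}z_i\delta_{z_i}$ converge weakly to the normalisation of $\mu$. Let $\cF_m$ be the product of $m+1$ species of sets, where each atom of the $i$th factor has weight $z_i$. Let $\gamma_m$ be the area of the measure
\[
\alpha r^{\alpha-1}\sum_{i\le m}\frac{z_i}{e^r-z_i}\,dr,
\]
and let $\nu^{(m)}$ be this measure divided by $\gamma_m$. Then $\nu^{(m)}$ converges to the desired shape, and $\gamma_{m+1}/\gamma_m\to1$.

We first treat $\cF_m$ for fixed $m$, by the standard argument for product measures. In $\mS=\mS(e^{-\eps})$ the multiplicities of the colours in the factors are independent and geometric, with parameters $z_ie^{-\eps|a|}$. By Karamata's theorem, $\eps|\mS|$ has mean asymptotic to $\gamma_mN(1/\eps)$ and variance $O(N(1/\eps))$. By Chernoff's inequality, for each compact interval, the number of components with $\eps|a|$ in it deviates from its mean by a fixed multiple of $N(1/\eps)$ with probability at most $\exp(-cN(1/\eps))$.

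Given $n$, choose $\eps$ with $\E|\mS|=(1-\eta_n)n$, where $\eta_n\to0$ slowly. Then some $n'\in[(1-2\eta_n)n,(1-\eta_n/2)n]$ has probability at least $1/(2n)$. The difference $n-n'$ is a large multiple of the greatest common divisor of the sizes of the colours. It is thus the total size of some multiset of colours. Adding this multiset to the factor with weight $z_0=1$ is a weight-preserving injection. Hence
\[
\P(|\mS|=n)\ge\frac{e^{-2\eta_n\eps n}}{2n}=\exp(-o(N(1/\eps))).
\]
The exponential bounds therefore survive conditioning on $|\mS|=n$. So $\cF_m$ has limit shape $\nu^{(m)}$, with a scaling $b_n^{(m)}$ that satisfies $\gamma_mb_n^{(m)}N(b_n^{(m)})\sim n$. In particular,
\[
b_n^{(m+1)}/b_n^{(m)}\to(\gamma_m/\gamma_{m+1})^{1/(1+\alpha)}.
\]
Let $u_n^{(m)}$ denote the coefficients for $\cF_m$. The ratio $u_n^{(m)}/u_n^{(m+1)}$ is the probability that the last factor of $\cF_{m+1}$ is empty. It tends to zero, since in the Boltzmann model this probability is at most $\exp(-cN(1/\eps))$.

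We now take $\cF^\omega=\sum_{m\ge1}\omega_m\cF_m$, choosing $\omega_1=1$ and then $n_1,\omega_2,n_2,\ldots$ in turn. Choose $n_m>n_{m-1}$ so large that the following hold for all $n\ge n_m$:
\begin{itemize}
\item $\sum_{j<m}\omega_ju_n^{(j)}\le2^{-m}\omega_mu_n^{(m)}$ and $m\le b_n^{(m)}\le n/m$;
\item the ratio $b_n^{(m+1)}/b_n^{(m)}$ is within $1/m$ of its limit;
\item the rescaled shapes for $\cF_m$ and $\cF_{m+1}$ are within distance $1/m$ of their limits with probability at least $1-1/m$, in a fixed metric for the vague topology.
\end{itemize}
Then choose $\omega_{m+1}>0$ so small that $\omega_{m+1}u_n^{(m+1)}\le2^{-m}u_n^{(1)}$ for all $n<n_m$. All coefficients of the sum are finite. Merging the outer structures with conjugate automorphism groups, and adding their weights, gives a species with finitely many structures of each size and the same law of components.

For $n_m\le n<n_{m+1}$, the structure $\mS_n$ comes from $\cF_m$ or $\cF_{m+1}$ with probability $1-O(2^{-m})$. Taking $b_n=b_n^{(m)}$ in this range yields the desired limit shape.
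\end{proof}

\begin{thebibliography}{99}

\bibitem{B} L.~Babai, \emph{Graph isomorphism in quasipolynomial time}, arXiv:1512.03547.

\bibitem{BLL} F.~Bergeron, G.~Labelle, and P.~Leroux, \emph{Combinatorial species and tree-like structures}, Cambridge University Press, 1998.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.

\bibitem{BFKV} M.~Bodirsky, \'E.~Fusy, M.~Kang, and S.~Vigerske, \emph{Boltzmann samplers, P\'olya theory, and cycle pointing}, SIAM J. Comput., 40 (2011), pp.~721--769.

\bibitem{EG} M.~M. Erlihson and B.~L. Granovsky, \emph{Limit shapes of Gibbs distributions on the set of integer partitions: the expansive case}, Ann. Inst. Henri Poincar\'e Probab. Stat., 44 (2008), pp.~915--945.

\bibitem{FS} I.~Fatkullin and V.~Slastikov, \emph{Limit shapes for Gibbs ensembles of partitions}, arXiv:1801.00812.

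\bibitem{FX} I.~Fatkullin and J.~Xue, \emph{Limit shapes for Gibbs partitions of sets}, arXiv:2008.01851.

\bibitem{GS} B.~L. Granovsky and D.~Stark, \emph{Asymptotic enumeration and logical limit laws for expansive multisets and selections}, J. London Math. Soc., 73 (2006), pp.~252--272.

\bibitem{J} M.~Jerrum, \emph{Uniform sampling modulo a group of symmetries using Markov chain simulation}, in Expanding graphs, Amer. Math. Soc., 1993, pp.~37--47.

\bibitem{JP} K.~Joag-Dev and F.~Proschan, \emph{Negative association of random variables, with applications}, Ann. Statist., 11 (1983), pp.~286--295.

\bibitem{M} A.~Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra, 258 (2002), pp.~631--640.

\bibitem{P} J.~Pitman, \emph{Combinatorial stochastic processes}, Lecture Notes in Mathematics 1875, Springer, 2006.

\bibitem{S} B.~Stufler, \emph{Unlabelled Gibbs partitions}, arXiv:1610.01401.

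\bibitem{S2} B.~Stufler, \emph{Gibbs partitions: a comprehensive phase diagram}, arXiv:2204.06982.

\bibitem{V} A.~M. Vershik, \emph{Statistical mechanics of combinatorial partitions, and their limit shapes}, Funct. Anal. Appl., 30 (1996), pp.~90--105.

\bibitem{VY} A.~M. Vershik and Yu.~Yakubovich, \emph{The limit shape and fluctuations of random partitions of naturals with fixed number of summands}, Mosc. Math. J., 1 (2001), pp.~457--468.

\bibitem{Y} Yu.~Yakubovich, \emph{Ergodicity of multiplicative statistics}, J. Combin. Theory Ser. A, 119 (2012), pp.~1250--1279.

\end{thebibliography}

\end{document}
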